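# Limits on the entanglement sustained by an arbitrarily modulated Dynamical Casimir Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many quasiparticle pairs can be kept entangled in a dissipative homogeneous medium at nonzero temperature, when the modulation has an arbitrary waveform and only its mean square amplitude is fixed. We prove that no waveform gives a wider connected band of nonseparable pairs than the sinusoid. The sinusoid is nevertheless far from optimal, because the band need not be connected. We derive sum rules that bound the total nonseparable bandwidth and the total logarithmic negativity. At weak dissipation, a periodic sweep of the pump frequency at unchanged amplitude comes within a constant factor of each bound, and exceeds the sinusoid by an unbounded factor. When the thermal occupation number is at least 1/2, the sweep gives at least 95% of the largest possible logarithmic negativity.

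## I. Introduction

A homogeneous medium whose properties vary in time creates quasiparticles in pairs with opposite wave vectors. This mechanism underlies cosmological preheating [2] and the dynamical Casimir effect in condensates and superconducting circuits [3,4]. Thermal noise is amplified along with the vacuum, so the quantum origin of the pairs has to be established through their entanglement. This was recently achieved in a modulated Bose gas [5].

A homogeneous, isotropic and Gaussian state of a pair is fixed by $n=\langle\hat b_{\bf k}^\dagger\hat b_{\bf k}\rangle$ and $c=\langle\hat b_{\bf k}\hat b_{-\bf k}\rangle$. It is nonseparable if and only if

$$\Delta\doteq n-|c|<0, \tag{1}$$

and its logarithmic negativity is then $-\ln(1+2\Delta)$ [6].

Busch, Parentani and Robertson [1] studied a sinusoidal modulation of relative amplitude $A$, with damping rate $\Gamma$ and thermal occupation number $n_{\rm eq}$. They found that the resonant pair, of frequency $\omega_0$, ends up nonseparable when $2n_{\rm eq}\Gamma<A\omega_0/4$. Micheli and Robertson [7] solved this model at resonance for all times and tested it against nonlinear simulations. Related work treats parametrically coupled oscillators in hot baths [8,9], a dissipative dimer in its stable and unstable regimes [10], and the optimal squeezing of one oscillator [11]. These studies concern a prescribed waveform or a fixed pair of modes. To our knowledge, the entanglement that an arbitrary modulation can maintain across the whole spectrum has not been determined.

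In this paper we determine it, within the model of Ref. [1], exactly for a connected band and up to explicit constant factors in general. The sinusoid entangles a bandwidth proportional to $A$. We find that the optimum is proportional to $A^2/\Gamma$, and that it can be approached without raising the amplitude.

Several of our tools are known:

- the trace formula of inverse scattering theory [12];
- Kotani's identity at complex energy [13];
- the constancy of the rotation number in a spectral gap [14], and gap estimates for the undamped periodic problem [15];
- the comparison of a covariance matrix with that of a continuously monitored state [16];
- the broadening of parametric gain by a chirp [17].

The new step is to relate the late-time entanglement of the damped, mixed state to an auxiliary pure state to which the spectral tools apply.

Section II defines the model and recalls the sinusoidal case. Section III gives the limits obeyed by every modulation, and Sec. IV describes a modulation that approaches them. We conclude in Sec. V. The proofs are in Appendices A to C.

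## II. Modulation and dissipation in homogeneous media

### A. Equations of motion

Following Appendix B of Ref. [1], each pair obeys

$$
\begin{aligned}
(\partial_t+2\Gamma)\,n&=2\Gamma n_{\rm eq}+2\,\Re(g^*c),\\
(\partial_t+2\Gamma+2i\delta\chi)\,c&=g\,(1+2n),
\end{aligned}\tag{2}
$$

and starts in equilibrium, with $n=n_{\rm eq}$ and $c=0$ at $t=0$. The factor $\chi$ equals 1 except in Sec. III D. We consider modulations

$$\omega_k^2(t)=\omega_k^2\left\{1+A(t)\sin[\omega_pt-\varphi(t)]\right\} \tag{3}$$

in the narrow-band (rotating wave) approximation used for the threshold in Ref. [1]. Then $c$ is taken in the frame rotating at $\omega_p$, the detuning $\delta=\omega_k-\omega_p/2$ ranges over the real line, and $g=\omega_pAe^{i\varphi}/8$.

The envelope $g(t)$ is any bounded, piecewise continuous function. We measure its strength by

$$W(t)\doteq\int_0^t|g|^2ds,\qquad P\doteq\liminf_{t\to\infty}W(t)/t. \tag{4}$$

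The sinusoid has constant $g=g_0=A\omega_0/4$, where $\omega_0=\omega_p/2$, and so $P=g_0^2$. Unless stated otherwise, $\Gamma$ and $n_{\rm eq}$ are positive and independent of $\delta$.

### B. Persistent nonseparability

With $\nu\doteq1+2n_{\rm eq}$, we characterize each pair at late times by

$$u_\delta\doteq\max\left\{0,\ \liminf_{t\to\infty}\frac{\nu}{1+2\Delta_\delta(t)}-1\right\}. \tag{5}$$

This number does not depend on $n_{\rm eq}$. The pair is *persistently nonseparable*, meaning $\limsup\Delta_\delta<0$, exactly when $u_\delta>2n_{\rm eq}$. We define

$$\mathcal B\doteq\big|\{\delta:u_\delta>2n_{\rm eq}\}\big|,\qquad \mathcal E\doteq\int d\delta\,\ln_+\frac{1+u_\delta}{\nu}, \tag{6}$$

where $\ln_+=\max(0,\ln)$. Multiplied by the density of pairs, these give the number of persistently nonseparable pairs and their total logarithmic negativity.

### C. Sinusoidal modulation

For constant $g=g_0$, one has a standard detuned parametric amplifier (see Appendix C):

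$$u_\delta=\begin{cases}\sqrt{g_0^2-\delta^2}\,/\,\Gamma,&\delta^2\le g_0^2-\Gamma^2,\\[2pt] g_0/\sqrt{\Gamma^2+\delta^2},&\text{otherwise.}\end{cases} \tag{7}$$

At $\delta=0$ this gives the threshold of Ref. [1]. For $0<w<g_0/\Gamma$, the set $\{u_\delta>w\}$ is an interval of length

$$\ell(g_0,w)=\frac{2\sqrt{g_0^2-w^2\Gamma^2}}{\min(1,w)}. \tag{8}$$

We write $\mathcal B_{\sin}(g_0)=\ell(g_0,2n_{\rm eq})$ and $\mathcal E_{\sin}(g_0)$ for the corresponding values of Eq. (6). As $\Gamma\to0$, the first saturates and the second grows only logarithmically.

## III. Limits for an arbitrary modulation

### A. Width of a single band

**Result 1.** *Let $w>0$. For any modulation, the set $\{u_\delta>w\}$ is empty unless $\sqrt P>w\Gamma$, and every interval contained in it has length at most*

$$\ell\big(\sqrt P,w\big). \tag{9}$$

The sinusoid attains this length for every amplitude, damping rate and $w$. Taking $w=2n_{\rm eq}$, its threshold and the width of its nonseparable band are therefore optimal at every temperature.

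The reason is topological. Across a connected band $c$ cannot vanish, so its phase must turn at the same mean rate for all pairs. Locking a detuned pair to this rate uses part of the pump amplitude, which is then unavailable for squeezing. Pairs in different bands need not be locked to each other.

### B. Sum rules

**Result 2.** *For any modulation,*

$$\int d\delta\;\Gamma\left(\sqrt{1+u_\delta^2}-1\right)\le\frac\pi2P, \tag{10}$$

$$\int_{u_\delta>1}d\delta\;\Gamma\,u_\delta\le\frac\pi2P. \tag{11}$$

*In Eq. (11), $\Gamma$ may be any positive measurable function of $\delta$.*

Neither constant can be lowered. By Eq. (7), the sinusoid saturates Eq. (10) as $g_0/\Gamma\to0$ and Eq. (11) as $g_0/\Gamma\to\infty$.

Suppose first that $n_{\rm eq}\ge1/2$, so that every persistently nonseparable pair has $u_\delta>1$. Let $u_*$ be the unique positive solution of

$$\ln\frac{1+u_*}{\nu}=\frac{u_*}{1+u_*}. \tag{12}$$

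Concavity of the logarithm gives $\ln[(1+u)/\nu]\le u/(1+u_*)$. Equation (11) then yields

$$\mathcal B\le\frac{\pi P}{4n_{\rm eq}\Gamma},\qquad \mathcal E\le\frac{\pi P}{2\Gamma(1+u_*)}\qquad(n_{\rm eq}\ge\tfrac12). \tag{13}$$

Next suppose that $w=2n_{\rm eq}\le1$. For $u>w$, the Cauchy–Schwarz inequality gives

$$\sqrt{1+u^2}-1\ \ge\ \frac{2w(u-w)}{1+w^2}\ \ge\ 2w\ln\frac{1+u}{1+w}.$$

Equation (10) then yields

$$\mathcal B\le\frac{\pi\big(1+\sqrt{1+4n_{\rm eq}^2}\big)P}{8n_{\rm eq}^2\Gamma},\qquad \mathcal E\le\frac{\pi P}{8n_{\rm eq}\Gamma}\qquad(n_{\rm eq}\le\tfrac12). \tag{14}$$

The last bound holds at all temperatures. For $u>w\ge1$ one has $\ln[(1+u)/(1+w)]\le\ln(u/w)\le u/2w$, and Eq. (11) applies.

### C. Finite times

Entangling different pairs at different times does not change the scaling with $P/\Gamma$. Let $B(t)$ be the measure of the set of detunings with $\Delta_\delta(t)<0$.

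**Result 3.** *For any modulation, any $\Gamma\ge0$ and any $t$,*

$$B(t)\,\ln\frac{(1+n_{\rm eq})^2}{1+2n_{\rm eq}}+\frac{4n_{\rm eq}^2\Gamma}{1+2n_{\rm eq}}\int_0^tB(s)\,ds\le\pi W(t). \tag{15}$$

For $\Gamma=0$ this is a direct consequence of the known trace formula [12], and a linear chirp saturates it asymptotically (Appendix C). For $\Gamma>0$, the second term bounds the time average of $B$ by a multiple of $P/\Gamma$.

### D. Beyond the narrow-band approximation

In a medium without dispersion, all frequencies are modulated by a common positive factor: $\omega_k(t)=\delta\,\chi(t)$, where $\delta>0$ now labels the unperturbed frequency. Equations (2) then hold with $g=\dot\chi/2\chi$, with no averaging and no restriction to small amplitude.

Results 2 and 3 remain true in this case, with $W(t)=\int_0^t\dot\chi^2/(8\chi^3)\,ds$. For a weak sinusoid this reproduces $P=g_0^2$.

If $n_{\rm eq}$ varies in time, we replace it by its infimum, which can only lower $\Delta$. In Result 3, $B$ then counts the pairs whose thermal occupation stays at or above the value entering Eq. (15). Equation (11) turns the threshold of Ref. [1] into a constraint on the whole spectrum:

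$$\int d\delta\;2n_{\rm eq}(\delta)\,\Gamma(\delta)\le\frac\pi2P. \tag{16}$$

The integral runs over the persistently nonseparable pairs with $n_{\rm eq}\ge1/2$.

## IV. Swept modulation

### A. Approaching the limits

We return to the narrow-band setting, keep the amplitude constant, and sweep the pump frequency in a sawtooth of period $1/L$:

$$g(t)=g_0\,G(Lt),\qquad G(s)=e^{i\pi Ms^2}\ \ (|s|\le\tfrac12),\qquad G(s+1)=G(s). \tag{17}$$

Both the peak amplitude and $P=g_0^2$ are those of the sinusoid. The pump now consists of about $M$ tones of amplitude $g_0/\sqrt M$. For large $L$, each tone entangles its own band. Since the width of a band is roughly linear in its amplitude while its cost is quadratic, it pays to use many tones, each a few times above threshold or less.

**Result 4.** *Fix $n_{\rm eq}>0$ and $\epsilon>0$. If $g_0/\Gamma$ is large enough, $M$ and $L$ can be chosen so that any given one of the following holds:*

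$$\mathcal B\ge\frac{(1-\epsilon)P}{2n_{\rm eq}\Gamma\min(1,2n_{\rm eq})}, \tag{18}$$

$$\mathcal E\ge0.137\,\frac{P}{n_{\rm eq}\Gamma}, \tag{19}$$

$$\mathcal E\ge0.95\,\frac{\pi P}{2\Gamma(1+u_*)}\qquad(\text{if }n_{\rm eq}\ge\tfrac12). \tag{20}$$

Comparing with Eqs. (13) and (14), the sweep reaches at least the following fractions of the optimum over all waveforms, as $g_0/\Gamma\to\infty$.

| | Bandwidth $\mathcal B$ | Logarithmic negativity $\mathcal E$ |
|---|---|---|
| $n_{\rm eq}\ge1/2$ | $2/\pi$ | $0.95$ |
| $n_{\rm eq}<1/2$ | $1/4$ | $1/3$ |

### B. Comparison with the sinusoid

Equations (8) and (18) give

$$\frac{\mathcal B}{\mathcal B_{\sin}}\ge(1-\epsilon)\,\frac{A\omega_0}{16\,n_{\rm eq}\Gamma}. \tag{21}$$

This diverges at weak dissipation. So does the gain in $\mathcal E$, because $\mathcal E_{\sin}\le\mathcal B_{\sin}\ln(1+g_0/\Gamma)$.

The narrow-band approximation requires $ML\ll\omega_p$. Equations (2) depend only on ratios to $\Gamma$, so this is met at any fixed $g_0/\Gamma$ once $\Gamma/\omega_p$ is small enough.

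A large $M$ is not needed to see a gain. By Eq. (C1) below, two equal and well separated tones give a larger $\mathcal B$ than a single tone of the same $P$ as soon as $P>3(2n_{\rm eq}\Gamma)^2$.

As an illustration, take the values used in Ref. [1] to discuss the experiment of Ref. [3]: $A=0.1$, $T=\omega_0$ (so that $n_{\rm eq}\approx0.58$), and $\Gamma=0.02\,\omega_0$. Equation (8) gives $\mathcal B_{\sin}\approx0.018\,\omega_0$, and Eq. (13) allows at most $0.042\,\omega_0$. Little can be gained this close to threshold, whatever the waveform. Large gains require $g_0\gg2n_{\rm eq}\Gamma$.

## V. Conclusions

We have extended the nonseparability condition of Ref. [1] from one resonant pair under a sinusoidal drive to the whole spectrum under an arbitrary drive. The sinusoid is exactly optimal for a connected band. When the band may split, the optimal bandwidth and logarithmic negativity are both proportional to $P/\Gamma$, and a frequency sweep at constant amplitude achieves this scaling.

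Two points remain open. We have bracketed the optimal constants, to within 5% for $\mathcal E$ when $n_{\rm eq}\ge1/2$, but we have not determined them exactly. Result 4 is also asymptotic, and gives no explicit value for the sweep rate $L$.

All the results concern the linear model (2). In a real gas, pairs with $u_\delta>1$ grow without bound, and their interactions eventually invalidate that model [7,18].

## Appendix A: An auxiliary pure state

### 1. Matrix form

Define

$$V=\frac1\nu\begin{pmatrix}1+2n&2c\\2c^*&1+2n\end{pmatrix},\qquad K=\begin{pmatrix}-i\delta\chi&g\\g^*&i\delta\chi\end{pmatrix}.$$

Equations (2) become

$$\dot V=KV+VK^\dagger+2\Gamma(1-V),\qquad V(0)=1. \tag{A1}$$

The eigenvalues of $V$ are $\lambda_\pm=(1+2n\pm2|c|)/\nu$. In particular $\lambda_-=(1+2\Delta)/\nu$. Adding a positive source to Eq. (A1) increases $V$ in the sense of matrices, which justifies the replacement of $n_{\rm eq}$ by its infimum in Sec. III D.

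Since ${\rm tr}\,K=0$, the determinant $d=\det V$ obeys

$$\dot d=2\Gamma\left(\lambda_-+d/\lambda_--2d\right)\ge4\Gamma(\sqrt d-d),$$

so that $d\ge1$.

Suppose that $u_\delta>w>0$. Then $\lambda_-<1/(1+w)$ at late times. As $x+d/x$ decreases on $(0,1]$, we obtain $\dot d\ge2\Gamma[(1+w)^{-1}+(w-1)d]$. Hence

$$d\to\infty\quad(w\ge1),\qquad \liminf d\ge\frac1{1-w^2}\quad(w<1). \tag{A2}$$

Using $(\lambda_+-\lambda_-)/(\lambda_++\lambda_-)=(d-\lambda_-^2)/(d+\lambda_-^2)$, it follows that

$$\liminf_{t\to\infty}\frac{2|c|}{1+2n}\ge\min(1,w). \tag{A3}$$

### 2. Trace inequality

For a constant $y\ge0$, let

$$\dot\alpha=g^*\beta,\qquad\dot\beta=g\alpha-2(y+i\delta\chi)\beta,\qquad\alpha(0)=1,\quad\beta(0)=0. \tag{A4}$$

Both functions are entire in $\delta$. Put $\tilde y=y-\chi\,\Im\delta$. Wherever $\tilde y\ge0$,

$$\partial_t(|\alpha|^2-|\beta|^2)=4\tilde y|\beta|^2\ge0 .$$

There $|\alpha|\ge1$, and $f\doteq\beta/\alpha\doteq e^{i\phi}\tanh r$ is analytic in $\delta$ with $|f|<1$. It obeys

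$$\dot f=g-g^*f^2-2(y+i\delta\chi)f. \tag{A5}$$

Equations (A4) and (A5) give two expressions for $h\doteq\ln|\alpha|$:

$$h=\int_0^t\Re(g^*f)\,ds=\ln\cosh r+2\int_0^t\tilde y\sinh^2r\,ds. \tag{A6}$$

At $\delta=-i\kappa$ with $\kappa>0$, the second expression gives $h\ge2\kappa\int\chi|f|^2ds$. The first gives $h^2\le I\int\chi|f|^2ds$, where $I=\int_0^t|g|^2\chi^{-1}ds$. Therefore $h(-i\kappa)\le I/2\kappa$.

The function $h$ is nonnegative and harmonic in the lower half plane, and continuous up to the real axis. It thus dominates its Poisson integral:

$$\frac\kappa\pi\int_{\mathbb R}\frac{h(\delta)\,d\delta}{\delta^2+\kappa^2}\le\frac I{2\kappa}.$$

Multiplying by $\pi\kappa$ and letting $\kappa\to\infty$ gives $\int h\,d\delta\le\pi I/2$.

In the narrow-band case $I=W$. In the case of Sec. III D, $I=2W$, but $g$ is real, so $h$ is even and only $\delta>0$ is physical. In both cases,

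$$\int d\delta\left[\ln\cosh r(t)+y\int_0^t(\cosh2r-1)\,ds\right]\le\frac\pi2W(t). \tag{A7}$$

### 3. Comparison with the physical state

For real $\delta$, define

$$Q=\begin{pmatrix}\cosh2r&e^{i\phi}\sinh2r\\e^{-i\phi}\sinh2r&\cosh2r\end{pmatrix}.$$

Its eigenvalues are $e^{\pm2r}$, and Eq. (A5) is equivalent to

$$\dot Q=KQ+QK^\dagger+y(1-Q^2),\qquad Q(0)=1. \tag{A8}$$

Since $\dot r\le|g|-y\sinh2r$, the function $r(t)$ is bounded when $y>0$.

For $y=\Gamma$, the difference $D=V-Q$ starts at zero and obeys

$$\dot D=KD+DK^\dagger-2\Gamma D+\Gamma(1-Q)^2 .$$

The source is positive semidefinite, so

$$V\ge Q\qquad(y=\Gamma). \tag{A9}$$

Physically, $Q$ is the covariance matrix of the pure state obtained by heterodyne monitoring of a zero-temperature environment [16].

## Appendix B: Proofs of Results 1–3

### 1. Result 1

Here $\chi=1$. Let $u_\delta>w$ for every $\delta\in[\delta_1,\delta_2]$. At late times $\lambda_-<1$, which implies $c\ne0$: if $c$ vanished, $V$ would be a multiple of the identity with $d<1$. Write $c=|c|e^{i\theta}$.

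*The phases at the two ends stay locked.* Take $y=\Gamma$ and evaluate Eq. (A9) on the eigenvector of $V$ belonging to $\lambda_-$. For each $\delta$, at late times,

$$\cosh2r-\sinh2r\cos(\theta-\phi)\le\lambda_-<\frac1{1+w}.$$

It follows that $\cos(\theta-\phi)>0$ and that $|f|>f_0\doteq w/(2+w)$.

The function $f$ is analytic and bounded by 1 for $\Im\delta<\Gamma$. Cauchy's estimate gives $|\partial_\delta f|\le1/\Gamma$ on the real axis, at all times. Applying $|f|>f_0$ on a finite, sufficiently fine grid of detunings, we find $|f|\ge f_0/2$ on the whole interval after some common time.

From that time on, $\phi$ can be chosen continuous in $(\delta,t)$, with $|\partial_\delta\phi|\le2/(\Gamma f_0)$. At each end of the interval, $\theta-\phi$ is continuous and has positive cosine, so it is bounded. Therefore

$$\theta(\delta_1,t)-\theta(\delta_2,t)=O(1). \tag{B1}$$

*Squeezing and locking share the pump.* At either end, write $ge^{-i\theta}=g_\parallel+ig_\perp$. Equations (2) give

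$$\partial_t\ln\lambda_-=-2g_\parallel+2\Gamma\left(\frac1{\lambda_-}-1\right),\qquad\dot\theta=-2\delta+\frac{1+2n}{|c|}\,g_\perp. \tag{B2}$$

Let an overline denote the average from a fixed late time up to $t$, and let $t\to\infty$ along a sequence on which $W/t\to P$. Since $\lambda_-<1/(1+w)$, the first equation gives $\overline{g_\parallel}\ge w\Gamma-o(1)$. The triangle and Cauchy–Schwarz inequalities give

$$\overline{g_\parallel}^{\,2}+\overline{|g_\perp|}^{\,2}\le\overline{|g|}^{\,2}\le P+o(1).$$

Thus $P\ge w^2\Gamma^2$ and $\overline{|g_\perp|}\le\sqrt{P-w^2\Gamma^2}+o(1)$. The second of Eqs. (B2), together with Eq. (A3), yields at both ends

$$\left|\frac{\theta}{2t}+\delta\right|\le\frac{\sqrt{P-w^2\Gamma^2}}{\min(1,w)}+o(1).$$

With Eq. (B1), this gives $\delta_2-\delta_1\le\ell(\sqrt P,w)$. Applying the argument to a single point, with $w$ slightly increased, gives the strict inequality $P>w^2\Gamma^2$. ∎

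### 2. Result 2

Fix $\delta$ with $u_\delta>w>0$, and take $y>0$. Let

$$\xi(t)=\max_v\frac{v^\dagger Qv}{v^\dagger Vv}.$$

A maximizing vector obeys $Qv=\xi Vv$. For this vector put $a=v^\dagger v/v^\dagger Qv$, so that $a\le e^{2r}$.

Testing the quotient on the eigenvector of $V$ belonging to $\lambda_-$ gives

$$\xi\ge e^{-2r}/\lambda_-. \tag{B3}$$

In particular, $\ln\xi$ is bounded below at late times.

The function $\xi$ is locally Lipschitz, and at almost every time its derivative equals that of the quotient at fixed maximizing $v$. In $\partial_t\ln\xi$, the terms of Eqs. (A1) and (A8) containing $K$ cancel, because $Qv=\xi Vv$. Using $Q^2=2Q\cosh2r-1$, what remains is

$$\tfrac12\,\partial_t\ln\xi=(y-\Gamma\xi)\,a-y\cosh2r+\Gamma. \tag{B4}$$

We claim that

$$\tfrac12\,\partial_t\ln\xi\le y\sinh2r-\Gamma w+o(1) \tag{B5}$$

in each of the following two cases.

(i) *$y=\Gamma$.* Equation (A9) gives $\xi\le1$, so replacing $a$ by $e^{2r}$ increases the right side of Eq. (B4). It becomes $y\sinh2r-\Gamma(\xi e^{2r}-1)$. By Eq. (B3), $\xi e^{2r}\ge1/\lambda_->1+w$, which proves the claim.

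(ii) *$w\ge1$, with any $y>0$.* Let $\xi'\le\xi$ be the other generalized eigenvalue, with eigenvector $v'$ and corresponding quotient $a'\le e^{2r}$. Choose $v'$ such that $v^\dagger Vv'=0$. Then

$$V^{-1}=\frac{vv^\dagger}{v^\dagger Vv}+\frac{v'v'^\dagger}{v'^\dagger Vv'},\qquad\text{so}\qquad{\rm tr}\,V^{-1}=\xi a+\xi'a' .$$

Since $\xi\xi'=1/d$, Eq. (A2) gives $\xi'\le d^{-1/2}\to0$, while $a'$ stays bounded. Hence $\xi a\ge1/\lambda_--o(1)\ge1+w-o(1)$. Inserting this and $ya\le ye^{2r}$ in Eq. (B4) proves the claim.

We now integrate Eq. (B5), use the lower bound on $\ln\xi$, and let $w\uparrow u_\delta$. This gives $\liminf\,y\,\overline{\sinh2r}\ge\Gamma u_\delta$. Jensen's inequality for the convex function $\sqrt{1+x^2}$ then yields

$$\liminf_{t\to\infty}\frac yt\int_0^t(\cosh2r-1)\,ds\ \ge\ \sqrt{y^2+\Gamma^2u_\delta^2}-y. \tag{B6}$$

Divide Eq. (A7) by $t$ and apply Fatou's lemma along a sequence on which $W/t\to P$. The integral over $\delta$ of the right side of Eq. (B6) is then at most $\pi P/2$.

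In case (i) this is Eq. (10). In case (ii) the integral is restricted to $u_\delta>1$, and letting $y\to0$ gives Eq. (11) by monotone convergence. In that case $\Gamma$ enters only at fixed $\delta$, so it may depend on $\delta$. ∎

### 3. Result 3

Take $y=\Gamma$. If $\Delta<0$, Eq. (A9) gives $e^{-2r}\le\lambda_-<1/\nu$. Therefore

$$\cosh^2r>\frac{(1+n_{\rm eq})^2}{1+2n_{\rm eq}},\qquad\cosh2r-1>\frac{2n_{\rm eq}^2}{1+2n_{\rm eq}}.$$

Inserting these inequalities in Eq. (A7) gives Eq. (15). ∎

## Appendix C: Sinusoidal and swept modulations

### 1. Constant envelope

The matrix $Y=V^{-1}$ obeys the polynomial equation

$$\dot Y=-YK-K^\dagger Y+2\Gamma(Y-Y^2),$$

and its largest eigenvalue is $\nu/(1+2\Delta)$. For constant $g=g_0$, the eigenvalues of $K$ are $\pm\mu$, with $\mu^2=g_0^2-\delta^2$.

If $\mu^2<\Gamma^2$, Eq. (A1) has an exponentially attracting fixed point, at which $\lambda_\pm^{-1}=1\mp g_0/\sqrt{\Gamma^2+\delta^2}$. This gives the second line of Eq. (7).

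If $\mu\ge\Gamma$, let $e_\pm$ be unit vectors with $K^\dagger e_\pm=\pm\mu e_\pm$. By Eq. (A1),

$$e_-^\dagger Ve_-\to\frac{\Gamma}{\Gamma+\mu},\qquad e_+^\dagger Ve_+\to\infty,$$

while $e_-^\dagger Ve_+$ stays bounded. Hence $Y\to Y_\infty=(1+\mu/\Gamma)\,e_-e_-^\dagger$, which gives the first line of Eq. (7).

A small deviation $X$ from $Y_\infty$ obeys $\dot X=FX+XF^\dagger$, with $F=\Gamma-K^\dagger-2\Gamma Y_\infty$. One has $Fe_-=-(\Gamma+\mu)e_-$ and ${\rm tr}\,F=-2\mu$, so the other eigenvalue of $F$ is $\Gamma-\mu$. Thus, whenever $\mu\ne\Gamma$, the matrix $Y$ converges to a fixed point whose linearization is strictly stable.

### 2. Separation of the tones

We use the theorem on averaging with attraction [19]. Let $dx/ds=\varepsilon\Phi(x,s)$, with $\Phi$ polynomial in $x$, and continuous and periodic in $s$. Suppose that the solution of the averaged equation with the same initial value tends to a fixed point whose linearization has all its eigenvalues in the open left half plane. Then the difference between the two solutions tends to zero as $\varepsilon\to0$, uniformly on $0\le s<\infty$.

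Let $g=g_0G(Lt)$, where $G$ is continuous and 1-periodic, with Fourier coefficients $G_j$. Put $\delta=-\pi jL+\delta'$ and $c=e^{2\pi ijLt}c'$. Equations (2) keep their form, with detuning $\delta'$ and envelope $g_0G(Lt)e^{-2\pi ijLt}$, whose mean is $g_0G_j$.

Apply the theorem to $Y$, with $s=Lt$ and $\varepsilon=1/L$. For all but at most two values of $\delta'$, the quantity $u_\delta$ tends, as $L\to\infty$, to Eq. (7) evaluated at amplitude $g_0|G_j|$ and detuning $\delta'$.

Any finite number of bounded windows in $\delta'$, one for each $j$, are disjoint at large $L$. Fatou's lemma therefore gives

$$\liminf_{L\to\infty}\mathcal B\ge\sum_j\mathcal B_{\sin}(g_0|G_j|),\qquad\liminf_{L\to\infty}\mathcal E\ge\sum_j\mathcal E_{\sin}(g_0|G_j|). \tag{C1}$$

### 3. Proof of Result 4

For the sweep (17),

$$\sqrt M\,|G_j|=\left|\int_{\sqrt M(-1/2-j/M)}^{\sqrt M(1/2-j/M)}e^{i\pi x^2}dx\right| .$$

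For each $\eta>0$, this tends to 1 as $M\to\infty$, uniformly for $|j|\le(1-\eta)M/2$.

Fix an amplitude per tone $g_*$ and set $M=g_0^2/g_*^2$. The functions $\mathcal B_{\sin}$ and $\mathcal E_{\sin}$ are continuous and nonnegative. As $g_0\to\infty$, the two sums in Eq. (C1) are therefore at least

$$[1-o(1)]\,P\,\frac{\mathcal B_{\sin}(g_*)}{g_*^2}\qquad\text{and}\qquad[1-o(1)]\,P\,\frac{\mathcal E_{\sin}(g_*)}{g_*^2}.$$

It remains to choose $g_*$. For Eq. (18), take $g_*=2\sqrt2\,n_{\rm eq}\Gamma$ in Eq. (8).

For the other two bounds, set $H=\cosh2$ and use

$$\int_{-H}^H\ln_+\sqrt{H^2-x^2}\,dx=\int_1^H2\sqrt{H^2-x^2}\,\frac{dx}x=2(2\cosh2-\sinh2)\doteq\kappa_0H^2, \tag{C2}$$

where $\kappa_0=0.5507\ldots$

For Eq. (19), write

$$\mathcal E_{\sin}(g_*)=\int_{2n_{\rm eq}}^{g_*/\Gamma}\ell(g_*,w)\,\frac{dw}{1+w}$$

and note that $(1+w)\min(1,w)\le2w$. With $g_*=2n_{\rm eq}\Gamma H$, Eq. (C2) gives $\mathcal E_{\sin}/g_*^2\ge\kappa_0/(4n_{\rm eq}\Gamma)$, and $\kappa_0/4>0.137$.

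For Eq. (20), put $p=u_*/(1+u_*)$. Equation (12) and concavity of the logarithm give

$$\ln\frac{1+u}\nu=p+\ln\left(1-p+p\,\frac u{u_*}\right)\ge p\ln\frac{eu}{u_*}.$$

Equation (7) implies $u_\delta\ge\sqrt{g_*^2-\delta^2}/\Gamma$ for all $|\delta|\le g_*$. With $g_*=\Gamma u_*H/e$, Eq. (C2) then yields

$$\frac{\mathcal E_{\sin}(g_*)}{g_*^2}\ge\frac{e\,\kappa_0}{\Gamma(1+u_*)}.$$

Since $2e\kappa_0/\pi=0.953\ldots>0.95$, Eq. (20) follows. ∎

### 4. Saturation of Result 3 without dissipation

Take $\Gamma=y=0$, so that $V=Q$ and $|\alpha|=\cosh r$, and let $g=g_0e^{-ivt^2}$. After a change of phase of $\beta$, Eqs. (A4) read

$$\dot\alpha=g_0e^{ivs^2}\beta,\qquad\dot\beta=g_0e^{-ivs^2}\alpha,\qquad s=t-\delta/v .$$

The known solution of this linear crossing [17] gives $|\alpha|^2\to e^{\pi g_0^2/v}$ when the initial and final values of $s$ tend to $-\infty$ and $+\infty$.

Choose any $v>0$ with $v<\pi g_0^2/\ln[(1+n_{\rm eq})^2/(1+2n_{\rm eq})]$. There is then an $s_0$, independent of $t$, such that every pair with $vs_0<\delta<v(t-s_0)$ is nonseparable at time $t$. Hence $B(t)\ge v(t-2s_0)$, and the constant in Eq. (15) cannot be improved.

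## References

[1] X. Busch, R. Parentani and S. Robertson, *Quantum entanglement due to modulated Dynamical Casimir Effect*, arXiv:1404.5754.

[2] L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D **56**, 3258 (1997).

[3] J.-C. Jaskula et al., Phys. Rev. Lett. **109**, 220401 (2012).

[4] P. Lähteenmäki, G. S. Paraoanu, J. Hassel and P. J. Hakonen, Proc. Natl. Acad. Sci. USA **110**, 4234 (2013).

[5] V. Gondret et al., *Observation of entanglement in a cold atom analog of cosmological preheating*, arXiv:2506.22024.

[6] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000); G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[7] A. Micheli and S. Robertson, *Dissipative parametric resonance in a modulated 1D Bose gas*, arXiv:2412.07506.

[8] F. Galve, L. A. Pachón and D. Zueco, Phys. Rev. Lett. **105**, 180501 (2010).

[9] O. Arısoy, J.-T. Hsiang and B.-L. Hu, arXiv:2301.00256.

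[10] C. Yu, M. Tian, F.-X. Sun and Q. He, *Asymptotic Entanglement across Dynamical Regimes of a Dissipative Bosonic Dimer*, arXiv:2608.29672.

[11] F. Galve and E. Lutz, arXiv:0811.2938.

[12] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[13] S. Kotani, in *Stochastic Analysis*, edited by K. Itô (North-Holland, 1984), p. 225.

[14] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[15] E. Korotyaev, J. Reine Angew. Math. **583**, 87 (2005).

[16] H. M. Wiseman and A. C. Doherty, Phys. Rev. Lett. **94**, 070405 (2005); M. G. Genoni, S. Mancini and A. Serafini, arXiv:1203.3831.

[17] M. N. Rosenbluth, Phys. Rev. Lett. **29**, 565 (1972); D. B. Horoshko and M. I. Kolobov, Phys. Rev. A **88**, 033806 (2013).

[18] S. Robertson, F. Michel and R. Parentani, arXiv:1802.00739.

[19] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007), Chap. 5.
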